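# A proof of the corrected billiards conjecture for SL₃

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p\ge5$. We express the $p$-canonical basis elements along the walls of the dominant cone of $SL_3$ through minimal tilting complexes of the cohomology of line bundles on the flag variety. The formula removes one $p$-adic digit from the highest weight. Evaluating it, we prove the Lusztig–Williamson billiards conjecture as corrected by Jensen. In particular we determine all tilting characters with $\langle\lambda+\rho,\alpha_0^\vee\rangle\le p^3$, where $\alpha_0$ is the highest root.

## 1. Introduction

### 1.1. Previous results

Lusztig [Lu] described simple modular characters, for large $p$, as limits of *generations*. Each generation is obtained by stripping off $p$-adic digits with a tensor product theorem and applying the quantum group formula to what remains. Lusztig and Williamson [LW1] did the same for tilting modules wherever Donkin's tensor product formula [Do] applies, that is, away from the walls of the dominant cone.

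Along the walls there is no tensor product formula. Tilting characters are given by the $p$-canonical basis [RW, AMRW], but this basis is not explicitly known even for $SL_3$. For the $i$-th alcove along a wall, the state of the art is as follows.

* J. G. Jensen [JG] and Parker [Pa] found the characters in a range of $i$ linear in $p$, that is, for weights of order $p^2$.
* From computer data for $p=3,5,7$, Lusztig and Williamson [LW2] conjectured that the second generation is governed by a billiard system.
* L. T. Jensen [Je2] corrected this conjecture by adding a merge rule. The corrected conjecture predicts the $p$-canonical basis for $i<2p(p+1)$. It is still described as the state of the art in [MR].

We find a substitute for the missing tensor product formula and then carry out Lusztig's procedure.

### 1.2. Notation

Let $G=SL_3$ over an algebraically closed field $\Bbbk$ of characteristic $p\ge5$, and let $B$ be the negative Borel subgroup. Identify the weight lattice $X$ with $\mathbb Z^2$ using the fundamental weights, so that $\alpha_1=(2,-1)$, $\alpha_2=(-1,2)$ and $\alpha_0=\rho=(1,1)$. Let $X^+$ and $X^{++}$ be the dominant and strictly dominant weights. Let $W$ be the Weyl group and $W_p=W\ltimes p\mathbb Z\Phi$.

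**Modules are indexed by highest weight plus $\rho$.** Thus for $\mu\in X^{++}$ the induced, Weyl and indecomposable tilting modules $\nabla_\mu,\Delta_\mu,T_\mu$ have highest weight $\mu-\rho$. The corresponding Weyl character $\chi_\mu$ is defined for all $\mu\in X$.

For $\lambda\in X^+$, the box $\lambda+(0,1)^2$ contains a lower alcove $L_\lambda$ and an upper alcove $U_\lambda$. These alcoves $y$ index the standard, Kazhdan–Lusztig and $p$-canonical bases $n_y,\underline n_y,{}^p\underline n_y$ of the antispherical module. Put
$$x_{2k}=L_{(k,0)},\qquad x_{2k+1}=U_{(k,0)},$$
and let $x_i'$ be the mirror image of $x_i$. For $i\ge1$ the alcove $x_i$ has exactly one right descent.

For $\mu\in X^{++}$ and a simple reflection $s$, exactly one alcove $x^s_\mu\in\{L_\mu,U_\mu\}$ has $s$ as a right descent. Define a linear map $\iota_s$ by $\iota_s(\chi_\mu)=\underline n_{x_\mu^s}$. Put $\varphi(v^0)=1$ and $\varphi(v^t)=v^t+v^{-t}$ for $t>0$.

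Every object $Y$ of $D=D^b(\operatorname{Rep}G)$ has a minimal tilting complex $C(Y)$; see §2. Define
$$\tau_c(Y)=\sum_{d\le c}(-1)^{c-d}\operatorname{ch}C^d(Y),\qquad H(\nu)=R\operatorname{Ind}_B^G(\nu-\rho),$$
$$Y(m,t)=H(-m,m+t),\qquad \gamma(m,t)=\tau_{1-t}(Y(m,t)).$$
Define $\gamma^q(m,t)$ in the same way for Lusztig's quantum group at a primitive $p$-th root of unity $q$ in characteristic zero.

### 1.3. New results

**Theorem A.** *For every $i\ge1$, with $s$ the right descent of $x_i$,*
$${}^p\underline n_{x_i}=\underline n_{x_i}+\sum_{\substack{m,t\ge0\\ i-2\le 2m+t\le i}}\varphi(v^t)\,\iota_s\gamma(m,t).\tag{1}$$

The left side concerns weights of size about $pi/2$, while the $\gamma(m,t)$ involve weights of size at most $i$.

To evaluate $\gamma$, put $e_1=(1,0)$, $e_2=(-1,1)$, $e_3=(0,-1)$. Let $[\lambda;i]$ be the directed edge with tail $\lambda$ and head $\lambda+e_i$. **An edge is set to zero unless it meets the open dominant cone.** Define
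$$\mathrm{Out}(\lambda)=\sum_i[\lambda;i],\qquad \mathrm{In}(\lambda)=\sum_i[\lambda-e_i;i],$$
and
$$\begin{aligned}
Q_0(k)&=\mathrm{In}(k,0),\\
Q_{2r}(k)&=[(k-1,r);1]+\sum_{b=0}^{r-1}\mathrm{In}(k-r+b,b)&&(r\ge1),\\
Q_{2r+1}(k)&=-[(k,r);1]+\sum_{b=0}^{r}\mathrm{Out}(k-r+b,b)&&(r\ge0).
\end{aligned}$$
These vanish for $k\le0$. Let $\theta$ send an edge to the sum of its two adjacent alcoves.

Given $m,t\ge0$, write $m=pM+a$ and $t=pN+b$ with $0\le a,b<p$. Put $k=M+N-t$ and $j=t-2N$, and set
$$\Gamma(m,t)=\begin{cases}
Q_j(k)&a=0,\ b>0,\\
Q_{j+1}(k)&a>0,\ b=0,\\
\sum_{k'\le k}\theta Q_j(k')&a,b>0,\ a+b<p,\\
\sum_{k'\le k+1}\theta Q_{j-1}(k')&a+b>p,\\
0&a+b\in\{0,p\}.
\end{cases}$$
We read this as a character: each edge or alcove stands for $\chi_\mu$, where $\mu$ is the unique point of the orbit $W_p(m,t)$ in its $p$-dilate.

**Theorem B.** *For all $m,t\ge0$ we have $\gamma^q(m,t)=\Gamma(m,t)$. If $m<p(p+1)$, then also $\gamma(m,t)=\Gamma(m,t)$.*

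Let ${}^p\zeta_i$ be the element produced by the corrected billiard system, recalled in §6.

**Theorem C.**

1. *We have ${}^p\underline n_{x_i}={}^p\zeta_i$ for $i<2p(p+1)$. Equality fails for $i=2p(p+1)$.*
2. *For every $i\ge1$, replacing $\gamma$ by $\gamma^q$ in (1) gives ${}^p\zeta_i$.*
3. *For every $i\ge1$, the difference ${}^p\underline n_{x_i}-{}^p\zeta_i$ is an $\mathbb N[v^{\pm1}]$-combination of images under $\iota_s$ of quantum tilting characters.*

Part 1 proves the first assertion of Jensen's conjecture and shows that its range is sharp. The second assertion of the conjecture says that ${}^p\zeta_i$ is the second generation, an object postulated but not defined in [LW2, Je2]. Part 2 proves this for the definition that Lusztig's procedure supplies. Part 3 shows that the billiards give a lower bound for all $i$. We do not treat $p=3$.

Combined with Donkin's formula and translation functors, Theorems A and B give every tilting character with $\langle\lambda+\rho,\alpha_0^\vee\rangle\le p^3$. By [Do] they give all decomposition numbers for partitions of $n\le p^3-2$ with at most three rows.

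The main outside input is the theory of silting complexes on the nilpotent cone, due to Achar and Hardesty [AH1, AH2] and extending work of Bezrukavnikov [Be].

## 2. Minimal tilting complexes

In §§2, 4 and 5 we treat $G$ (the *modular case*) and the quantum group (the *quantum case*) together. We use Kempf vanishing, translation functors, the rank one theory, and Serre duality $H(-\nu)\cong H(\nu)^*[-3]$. See [Ja, II.4–II.7, II.E] and [APW].

Each $Y\in D$ is represented by a bounded complex $C(Y)$ of tilting modules in which no component of the differential between indecomposable summands is an isomorphism. This complex is unique up to isomorphism; see [Gru].

Write $Y\in D_{\ge a}$ or $Y\in D_{\le a}$ if $C(Y)$ lies in degrees $\ge a$ or $\le a$. Modules with a $\nabla$-filtration lie in $D_{\le0}$, and modules with a $\Delta$-filtration lie in $D_{\ge0}$. Duality exchanges $D_{\ge a}$ and $D_{\le-a}$, and tensoring with a tilting module preserves both. The lowest nonzero term $C^d$ of $C(Y)$ gives a nonzero morphism $Y\to C^d[-d]$, and the highest gives a nonzero morphism $C^d[-d]\to Y$.

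**Cancellation rule.** Let $Y'\to Y\to Y''\to$ be a distinguished triangle. The terms of $C(Y)$ are obtained from $C^d(Y')\oplus C^d(Y'')$ by deleting pairs of isomorphic summands, one in $C^d(Y'')$ and one in $C^{d+1}(Y')$. To see this, reduce the mapping cone modulo the radical of the category of tilting modules.

Hence $D_{\ge a}$ and $D_{\le a}$ are closed under extensions. Rotating the triangle shows that if $Y\in D_{\ge a}$, then
$$C^d(Y'')\cong C^{d+1}(Y')\ \text{ for } d\le a-2,\quad\text{and } C^{a-1}(Y'')\text{ is a summand of }C^a(Y').\tag2$$

We also use the standard bound
$$\nabla_\mu\in D_{\ge-h(\mu)},\qquad h(\mu)=\sum_{\alpha>0}\Big\lfloor\frac{\langle\mu,\alpha^\vee\rangle-1}p\Big\rfloor\le\frac{2\mu_1+2\mu_2-3}{p}.\tag3$$
For regular $\mu$ it follows by induction from the wall-crossing sequences. For singular $\mu$, translate from the alcove having $\mu$ in its upper closure. The same bound holds in rank one.

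**Lemma 1.**

(a) *For $m\ge1$ and $t\ge0$, the object $Y(m,t)$ is represented by a complex in degrees $1,\dots,\lceil m/p\rceil$ of modules filtered by $\nabla_\mu$'s with $\mu_1+\mu_2\le m+t$. In particular $Y(m,t)\in D_{\le\lceil m/p\rceil}$.*

(b) *Suppose $1\le m\le p$, or $m=pM$ with $M\ge1$ (and $M\le p$ in the modular case). Then $H(-m,m+t)\cong H(m,t)[-1]$ for all $t\in\mathbb Z$. The same holds with the two coordinates exchanged.*

(c) *If $-t/2\le m\le t$, then $\tau_{1-t}Y(m,t)=0$.*

*Proof.* Induce in stages through the minimal parabolic $P_{\alpha_1}$. Then $Y(m,t)[1]$ is the derived induction of the $m$-dimensional Weyl module of the Levi factor with index $(m,t)$.

This Weyl module has a tilting coresolution of length at most $\lceil m/p\rceil-1$. The costandard factors of its terms have indices $(m,t)-f\alpha_1\in X^+$ with $f\ge0$. Kempf vanishing gives (a). In (b) the Weyl module is simple, hence costandard.

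For (c) with $m\ge1$, part (a) and (3) show that $C(Y(m,t))$ lies in degrees at least $1-(4t-3)/p>1-t$. For $m=0$ the object is zero. For $m<0$ it is a module $\nabla_\mu$ with $\mu_1+\mu_2=t\ge2$, and $(2t-3)/p<t-1$. ∎

## 3. Proof of Theorem A

### 3.1. The input from the nilpotent cone

Let $\mathcal N$ be the nilpotent cone and $\mathcal N^\times=\mathcal N\smallsetminus\{0\}$. Grade $R=\Bbbk[\mathcal N]$ with the linear functions in degree 2. Let $\mathcal D$ be the bounded derived category of finitely generated graded $G$-equivariant $R$-modules.

For $S\in\mathcal D$, let $S_j\in D$ be its component of internal degree $j$. Define
$$(S\{1\})_j=S_{j-1}[1],\qquad \operatorname{ch}S=\sum_{j,d}(-1)^{j+d}z^j\operatorname{ch}H^d(S_j).$$
Then $\operatorname{ch}S\{1\}=z\operatorname{ch}S$. We regard a $G$-module as an $R$-module concentrated in internal degree 0.

The minimal nilpotent orbit is closed in $\mathcal N^\times$ and is a $\mathbb G_m$-torsor over $G/B$. Its equivariant line bundles $\mathcal L_n$, for $n\in\mathbb Z$, are the pullbacks of the $\mathcal O(\lambda)$ with $\lambda_2-\lambda_1=n$. The direct image of $\mathcal L_n$ on $G/B$ is the sum of all these $\mathcal O(\lambda)$. In the grading normalized by the associated cocharacter, as in [AH2, §3], the summand $\mathcal O(\lambda)$ has degree $\langle\lambda,\alpha_0^\vee\rangle$. Hence
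$$R\Gamma(\mathcal N^\times,\mathcal L_n)_{t-2}=H(\nu_{n,t}),\qquad \nu_{n,t}=\Big(\frac{t-n}2,\frac{t+n}2\Big).\tag4$$
The components with $t\not\equiv n\pmod2$ vanish. All sums over $t$ in this section are restricted to $t\equiv n\pmod 2$.

Let $J$ be the linear map $e^\nu\mapsto\chi_\nu$, and put
$$\mathsf a_\lambda=J\Big(e^{\lambda+\rho}\prod_{\alpha>0}(1-z^2e^\alpha)^{-1}\Big).$$
For dominant $\lambda$ this is the character of an Andersen–Jantzen sheaf.

Fix a simple reflection $s$. For a dominant alcove $y$, let $\lambda$ be the vertex opposite its wall of type $s$, and write $y=\lambda+wL_0$ with $w\in W$. Put
$$\kappa(v^cn_y)=z^{-c}(-z)^{\ell(w)}\mathsf a_\lambda.$$
This is the usual map from the antispherical module to $K(\mathcal D)$, followed by $\operatorname{ch}$. The three choices of $s$ correspond to the three length zero elements of the extended affine Weyl group. If $y$ has a right descent $u\ne s$, then $\kappa(\underline n_y)=0$, because the terms cancel in pairs across walls of type $u$.

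**Theorem** (Achar–Hardesty [AH1], [AH2, §§6, 7, 9]). *For each $s$, and each dominant alcove $y$ whose only right descent is $s$, there is an indecomposable $S_y\in\mathcal D$ with the following properties.*

(i) $\operatorname{ch}S_y=\kappa({}^p\underline n_y)$.

(ii) $\operatorname{Hom}(S_y,S_{y'}\{j\}[i])=0$ *for all $y,y',j$ and all $i>0$.*

(iii) $S_{U_\mu}\cong T_\mu\{-3\}$ *for $\mu\in X^{++}$.*

(iv) *For $i\ge1$, we have $S_{x_i}|_{\mathcal N^\times}\cong\mathcal L_n\{c\}$ for some integers $n,c$.*

*The same holds in characteristic zero with the Kazhdan–Lusztig basis. In particular $\kappa(\underline n_{U_\mu})=z^{-3}\chi_\mu$.*

Here (iii) and (iv) are the orbit-by-orbit description of the silting complexes, specialized to $SL_3$. They use the compatibility of the Lusztig–Vogan bijection with cells [AHR, §2.4].

### 3.2. A truncation formula

**Proposition 2.** *Let $S=S_{x_i}\{c\}$ with $i\ge1$ and $c\in\mathbb Z$. For every $j$, the complex $C(S_j)$ is the part of $C(R\Gamma(\mathcal N^\times,S)_j)$ in degrees $\ge-j$.*

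*Proof.* For $V\in D$, let $V(j)$ be $V$ placed in internal degree $j$. Thus $T\{j\}=T[j](j)$. By (ii) and (iii),
$$\operatorname{Hom}(S,V(j))=0\ \text{ if }V\in D_{\le-j-1},\qquad \operatorname{Hom}(V(j),S)=0\ \text{ if }V\in D_{\ge1-j}.\tag5$$
The module $R_l$ has a good filtration whose factors $\nabla_\mu$ satisfy $\mu_1+\mu_2\le l+2$. By (3), $R_l\in D_{\ge1-l}$ for $l>0$. Hence $R_l^*\in D_{\le l-1}$ for $l>0$.

Let $T$ be any tilting module and $R^*$ the graded dual of $R$. By adjunction,
$$\operatorname{Hom}_D(S_j,T[j+r])=\operatorname{Hom}(S,(R^*\otimes T)\{j\}[r]).$$
Since $S$ is bounded below in internal degree, we may replace $R^*$ by $\bigoplus_{l\le l_0}R_l^*$ with $l_0$ large. The target is then filtered by the objects $(R_l^*\otimes T)[j+r](j-l)$. By (5), these receive no nonzero morphisms from $S$ when $r\ge0$ and $(l,r)\ne(0,0)$. Therefore
$$S_j\in D_{\ge-j},\qquad\operatorname{Hom}(S,T\{j\})\twoheadrightarrow\operatorname{Hom}_D(S_j,T[j]).\tag6$$

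Now consider the local cohomology triangle $K\to S\to R\Gamma(\mathcal N^\times,S)\to$. The complex $K$ vanishes in large internal degrees. So for large $l_0$,
$$\begin{aligned}\operatorname{Hom}_D(T[j-r],K_j)&=\operatorname{Hom}((R/R_{>l_0}\otimes T)\{j\}[-r],K)\\&=\operatorname{Hom}((R/R_{>l_0}\otimes T)\{j\}[-r],S).\end{aligned}$$
Filter the source by the objects $(R_l\otimes T)[j-r](j+l)$ and apply (5) again. This gives
$$K_j\in D_{\le-j},\qquad\operatorname{Hom}(T\{j\},S)=\operatorname{Hom}(T\{j\},K)\twoheadrightarrow\operatorname{Hom}_D(T[j],K_j).\tag7$$

Thus the chain map $C(K_j)\to C(S_j)$ can be nonzero only in degree $-j$. Suppose it has an isomorphism $T\to T$ as a component, with $T\ne0$. Then some composite $T[j]\to K_j\to S_j\to T[j]$ is the identity. By (6) and (7), the outer maps lift to morphisms $T\{j\}\to S\to T\{j\}$ whose composite is an isomorphism. This is impossible, since $S$ is indecomposable and not supported at 0.

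The mapping cone is therefore minimal. Its part in degrees $\ge-j$ is $C(S_j)$. ∎

### 3.3. The first generation

**Lemma 3.** *Let $n\ge0$ and let $s$ be the descent of $x_{n+1}$. Then*
$$\kappa(\underline n_{x_{n+1}})=z^{-3}\sum_{t\ge1}(-z)^t\chi_{\nu_{n,t}}.$$
*For $x'_{n+1}$ the same holds with $\nu_{-n,t}$.*

*Proof.* Write $n_i=n_{x_i}$. The usual recursion (see [So]) gives
$$\underline n_{x_i}=\begin{cases}n_i+vn_{i-1}+vn_{i-3}+v^2n_{i-4}&i=2k,\\ n_i+vn_{i-1}+vn_{L_{(k-1,1)}}+v^2n_{i-2}+vn_{i-3}+v^2n_{i-4}&i=2k+1.\end{cases}$$
For $i=1,2$ only the first two terms are present, and for $i=3$ only the first four.

Put $\mathsf b_\lambda=\mathsf a_\lambda-z^2\mathsf a_{\lambda+\alpha_1}$. Its denominator is $s_1$-invariant, so $\mathsf b_{s_1(\lambda+\rho)-\rho}=-\mathsf b_\lambda$. The same argument for $s_2$ gives $\mathsf a_{(k,-1)}=z^2\mathsf a_{(k-1,1)}$. Applying $\kappa$ we find
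$$\kappa(\underline n_{x_{2k}})=z^{-2}\mathsf b_{(k-2,0)}-\mathsf b_{(k-1,1)},\qquad\kappa(\underline n_{x_{2k+1}})=z\mathsf b_{(k-1,2)}-z^{-1}\mathsf b_{(k-2,1)}.$$
Now use the identity
$$\sum_{r\ge0}z^{2r}\chi_{\xi+r\rho}=\mathsf b_{\xi-\rho}-z^2\mathsf b_{\xi-\rho+\alpha_2}$$
with $\xi=(1-k,k)$ and $\xi=(1-k,k+1)$ respectively, together with the antisymmetry of $\mathsf b$. ∎

### 3.4. Conclusion of the proof

Write ${}^p\underline n_x=\sum_yf_{y,x}\underline n_y$. The $f_{y,x}$ are invariant under $v\mapsto v^{-1}$, and $f_{x,x}=1$. Also $f_{y,x}=0$ unless every right descent of $x$ is a right descent of $y$ [JW].

Let $x=x_{n+1}$, with descent $s$. The only terms that survive $\kappa$ are those with $y=x_i$, $x_i'$ or $U_\mu$, having descent $s$.

In large internal degree, $S_x$ agrees with $R\Gamma(\mathcal N^\times,S_x)$. For $t$ large, the weights $\nu_{n',t}$ are strictly dominant and distinct. Compare (i), (iv), (4) and Lemma 3 in large degree. Since $f_{x,x}=1$, we obtain $S_x|_{\mathcal N^\times}\cong\mathcal L_n\{-1\}$, and no $x_i$ or $x'_i$ other than $x$ occurs in ${}^p\underline n_x$.

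Proposition 2 now gives
$$z^3\kappa({}^p\underline n_x)=\sum_{t\in\mathbb Z}z^t\sum_{d\ge2-t}(-1)^{t+d}\operatorname{ch}C^d(H(\nu_{n,t})).$$
Subtract $z^3\kappa(\underline n_x)$, using Lemma 3. For $t\ge1$, the coefficient of $z^t$ becomes $\tau_{1-t}H(\nu_{n,t})$.

Serre duality and the diagram automorphism give $C^d(H(\nu_{n,-t}))\cong C^{3-d}(H(\nu_{n,t}))$. So for $t\ge0$, the coefficient of $z^{-t}$ is also $\tau_{1-t}H(\nu_{n,t})$. By Lemma 1(c),
$$\sum_{\mu\in X^{++}}f_{U_\mu,x_{n+1}}\chi_\mu=\sum_{m,t\ge0,\ 2m+t=n}\varphi(v^t)\gamma(m,t).\tag8$$

It remains to find the coefficients of the lower alcoves. The case $i=1$ of (1) is trivial, so let $i\ge2$. The alcoves $x_{i-1},x_i,x_{i+1}$ have three different descents. Let $s$ be the descent of $x_i$, and suppose $U_\mu$ has descent $u\ne s$.

The right star operation for $\{s,u\}$ sends $L_\mu$ to $U_\mu$. It sends $x_i$ to whichever of $x_{i\pm1}$ has descent $u$. Since $su$ has order 3, we have $f_{y,x}=f_{y^*,x^*}$ by [Je1, §4].

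In all cases, therefore,
$$f_{x^s_\mu,x_i}=f_{U_\mu,x_{i-1}}+f_{U_\mu,x_i}+f_{U_\mu,x_{i+1}},$$
with at most one nonzero term on the right. Together with (8), this proves Theorem A. ∎

**A first consequence.** We have ${}^p\underline n_{x_i}=\underline n_{x_i}$ for $i\le2p$. Indeed, let $m>t\ge0$ and $2m+t\le2p$. By Lemma 1(b), $Y(m,t)=0$ if $t=0$. If $t>0$, then $Y(m,t)=\nabla_{(m,t)}[-1]$ with $h(m,t)<t$. So $\gamma(m,t)=0$.

## 4. A minimal resolution

### 4.1. Combinatorics of the $Q_j(k)$

Put $\mathrm{Hex}(\lambda)=\sum_{i\ne i'}[\lambda+e_i;i']$, the hexagon around $\lambda$. Let $F$ be the linear map sending a nonzero edge with head $\lambda$ and direction $e_i$ to $\sum_{i'\ne i}[\lambda;i']$.

**Lemma 4.** *We have $FQ_j(k)=Q_{j+1}(k)+\sum_\lambda\mathrm{Out}(\lambda)$, where $\lambda$ runs over the vertices that are heads of at least two edges of $Q_j(k)$.*

*Proof.* We have $F\,\mathrm{In}(\lambda)=2\,\mathrm{Out}(\lambda)$ for $\lambda\in X^{++}$, and $F\,\mathrm{In}(\lambda)=\mathrm{Out}(\lambda)$ otherwise. For $r\ge1$ we also have $F[(k-1,r);1]=\mathrm{Out}(k,r)-[(k,r);1]$. This settles even $j$.

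For $j=2r+1$, put $o_b=(k-r+b,b)$ and $u_b=o_b-e_1$. Grouping the edges by their heads,
$$Q_{2r+1}(k)=\sum_{b=0}^r[o_b;2]+\sum_{b=1}^r\big([o_{b-1};1]+[o_b;3]\big).$$
The map $F$ sends $[o_b;2]$ to the $e_3$-edge into $u_b$ plus the $e_1$-edge into $u_{b+1}$. It sends the $b$-th pair to the $e_2$-edge into $u_b$, plus $\mathrm{Out}(o_b+e_3)$ if $o_b+e_3\in X^{++}$. Apart from these Out terms, the sum is $Q_{2r+2}(k)$. ∎

Fix $M$ and put
$$\Lambda^r=\{(M-3r+b,b):1\le b\le r-1\}\cap X^{++}.$$
The heads listed in the proof give two facts.

* The vertices that are heads of at least two edges of $Q_j(M-j)$ form the set $\Lambda^{\lfloor j/2\rfloor}$.
* A vertex of $\Lambda^r$ is the head of $1,3,2,0$ edges of $Q_j(M-j)$ for $j=2r-1,\,2r,\,2r+1,\,2r+2$ respectively.

Put $\Pi_{M,j}=Q_j(M-j)+Q_{j+1}(M-j-1)$. Then
$$\begin{aligned}
\Pi_{M,0}&=\mathrm{In}(M,0)+\mathrm{Out}(M-1,0),\\
\Pi_{M,2r}&=\sum_{b=0}^{r-1}\mathrm{In}(M-3r+b,b)+\sum_{b=0}^r\mathrm{Out}(M-3r-1+b,b)\quad(r\ge1),\\
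\Pi_{M,2r+1}&=\sum_{b=0}^r\mathrm{Hex}(M-3r-2+b,b).
\end{aligned}\tag9$$
In the second line the two exceptional $e_1$-edges cancel. For the third, put $o_b=(M-3r-1+b,b)$ and $w_b=o_b-2e_1$. The $b$-th hexagon contains $[o_b;2]$, $[o_b;3]$ and $[o_{b-1};1]$, and these sum over $b$ to $Q_{2r+1}(M-2r-1)$. Its other edges are the $e_2$- and $e_3$-edges into $w_b$ and the $e_1$-edge into $w_{b+1}$. These sum to $Q_{2r+2}(M-2r-2)$.

### 4.2. The resolution

In a linkage class of weights lying on exactly one $p$-wall, we label the costandard modules by edges. Translation out of the wall acts on characters by $\theta$, and we denote the functor by $\theta$ as well. Following it by translation onto the next type of wall gives an exact functor $F$. This functor preserves tilting modules and acts on characters as in §4.1.

The following are characters of indecomposable tilting modules.

* **Even type:** $\mathrm{In}(\lambda)$ and $\mathrm{Out}(\lambda)$ for $\lambda\in X^{++}$; also $\mathrm{In}(\lambda)+\mathrm{Out}(\lambda-e_1)$ for $\lambda=(a,0)$ and $\mathrm{Out}(\lambda)+\mathrm{In}(\lambda+e_3)$ for $\lambda=(0,a)$, with $a\ge1$.
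* **Odd type:** $\mathrm{Hex}(\lambda)$ for $\lambda\in X^+$.

The functor $\theta$ takes these to the indecomposable tilting modules of the alcoves $L_\lambda$ (even type) and $U_\lambda$ (odd type).

In the quantum case this is the known list [So]. In the modular case it holds for $\lambda_1+\lambda_2\le p$ in even type and $\lambda_1+\lambda_2<p$ in odd type. For $\lambda\in X^{++}$ this follows from Donkin's formula, since then $T_\lambda=\nabla_\lambda$. For the other $\lambda$ it follows from the consequence in §3.4 and [RW]; see also [Pa].

By (9), $\Pi_{M,j}$ is a sum of characters from this list whose type is the parity of $j$. In even type the boundary terms of (9) occur in the listed pairs.

**Proposition 5.** *Let $M\ge1$, with $M\le p$ in the modular case, and let $0<b<p$. Let $P_\bullet$ be the minimal tilting resolution of $\Omega_0=\nabla_{(pM,b)}$, and put $\Omega_j=\operatorname{im}(P_j\to P_{j-1})$. Then*
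$$\operatorname{ch}P_j=\Pi_{M,j},\qquad\operatorname{ch}\Omega_j=Q_j(M-j).$$

*Proof.* The two assertions are equivalent. For $M=1$ the module $\Omega_0$ is tilting. Assume the result for $M$, with $M<p$ in the modular case.

The costandard module $F\Omega_0$ has character $Q_1(M)$. It is the first syzygy for $M+1$, because $\Pi_{M+1,0}$ is an indecomposable tilting character. Its resolution $FP_\bullet$ satisfies, by Lemma 4,
$$\operatorname{ch}FP_j=\Pi_{M+1,j+1}+\sum_{\lambda\in\Lambda^{\lfloor j/2\rfloor}}\mathrm{Out}(\lambda)+\sum_{\lambda\in\Lambda^{\lfloor(j+1)/2\rfloor}}\mathrm{Out}(\lambda).\tag{10}$$
We show that the last two sums split off as contractible complexes.

Fix $\lambda\in\Lambda^r$. Let $T$ and $T'$ be the tilting modules with characters $\mathrm{Out}(\lambda)$ and $\mathrm{In}(\lambda)$. In the quantum case let $\mathcal C$ be the category of all modules. In the modular case let it consist of the modules whose composition factors have index $\mu$ with $\mu_1+\mu_2\le p^2$. All the $P_j$ and $FP_j$ lie in $\mathcal C$.

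The modules $T,T'$ are translates of $\nabla_{p\lambda}$. Translation onto the linkage class of $p\lambda$ preserves $\mathcal C$, and that linkage class is semisimple within $\mathcal C$. So $T$ and $T'$ are projective and injective in $\mathcal C$.

It follows that $T$ has a simple head and a simple socle. They are isomorphic, by contravariant self-duality. By projectivity, every nonzero right ideal of $\operatorname{End}(T)$ contains a map of $T$ onto its socle. This algebra is local of dimension 3, so it is generated by an element $y$ with $y^3=0$, where $y^2$ maps $T$ onto its socle. Hence for $V\in\mathcal C$,
$$T\text{ is a summand of }V\iff\operatorname{Hom}(T,V)\,y^2\ne0.$$

Put $A(V)=\operatorname{Hom}(T,FV)$. The adjoint of $F$ sends $T$ to a tilting module of character $2\,\mathrm{In}(\lambda)$, so $A(V)\cong\operatorname{Hom}(T',V)^{\oplus2}$ as vector spaces. Thus $A$ is exact on $\mathcal C$. It kills every simple module except the head $\Sigma$ of $T'$, and $\dim A(\Sigma)=2$. By §4.1,
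$$[\Omega_j:\Sigma]=\dim\operatorname{Hom}(T',\Omega_j)=1,3,2,0\quad\text{for }j=2r-1,\dots,2r+2.$$

*$T$ is a summand of $F\Omega_{2r+1}$.* Since $A(\Omega_{2r+2})=0$, we have $A(\Omega_{2r+1})\cong A(P_{2r+1})$. By (10), $y^2$ acts nontrivially on this module, which proves the claim.

This module is an extension of two copies of $A(\Sigma)$. So $y$ acts nontrivially on $A(\Sigma)$, and $A(\Sigma)$ is cyclic.

*$T$ is a summand of $F\Omega_{2r}$.* The quotient
$$A(P_{2r-1})/A(\Omega_{2r})\cong A(\Omega_{2r-1})\cong A(\Sigma)$$
is cyclic. If $y^2$ killed $A(\Omega_{2r})$, it would therefore have rank at most 1 on $A(P_{2r-1})$. But $T$ occurs twice in $FP_{2r-1}$: once in $\Pi_{M+1,2r}$ and once in the last sum of (10). This proves the claim.

Since $T$ is projective and injective, a summand $T$ of $F\Omega_j$ gives a contractible summand $T\to T$ of $FP_\bullet$ in positions $j,j-1$. By Krull–Schmidt for complexes, we may remove these summands simultaneously for all $r$ and $\lambda$. The remaining terms have characters $\Pi_{M+1,j+1}$. Adjacent terms have opposite types, so the remaining resolution is minimal. ∎

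## 5. Proof of Theorem B

Throughout this section $m<p(p+1)$ in the modular case. We write $\gamma$ for either $\gamma$ or $\gamma^q$.

If $m\le t$, then $\gamma(m,t)=0$ by Lemma 1(c). Also $k\le2N-t\le0$, with $k\le-2$ if $a+b>p$, so $\Gamma(m,t)=0$. From now on $m>t\ge0$.

### 5.1. A reflection lemma

**Lemma 6.** *Write $m+t=pu+c$ with $0\le c<p$, and assume $u\ge1$. If $c=0$, then $Y(m,t)\in D_{\ge2-\lceil t/p\rceil}$. If $c>0$, there is a distinguished triangle*
$$Y(m-c,t-c)\to V\to Y(m,t)\to\qquad\text{with }V\in D_{\ge2-\lceil t/p\rceil}.$$
*Consequently, for $c>0$,*
$$C^d(Y(m,t))\cong C^{d+1}(Y(m-c,t-c))\quad\text{for }d\le-\lceil t/p\rceil.\tag{11}$$

*Proof.* Put $\nu=(-m,m+t)$. Using ordinary $SL_2$ highest weights, consider the module
$$E=T(p-1+c)\otimes\nabla(u-1)^{(1)}$$
for the Levi factor of $P_{\alpha_2}$, with the central character for which its highest weight is $\nu-\rho$. If $c=0$ it is costandard. If $c>0$ it has a costandard submodule of index $\nu-c\alpha_2$, with costandard quotient of index $\nu$. Set $V=R\operatorname{Ind}_{P_{\alpha_2}}^GE$. It remains to bound $V$.

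Consider a Weyl module of the Levi factor with index $\nu-e\alpha_2$, and put $(m',t')=(m-e,t-e)$. By Serre duality its derived induction is
$$H(t',-m'-t')[1]\cong Y(t',m')^*[-2].\tag{12}$$
If $t'\ge1$, then $m'>t'$, and Lemma 1(a) puts this object in $D_{\ge2-\lceil t'/p\rceil}$. If $t'\le0$, then $Y(t',m')$ is costandard or zero, so the object lies in $D_{\ge2}$.

In the quantum case $E$ is tilting, and we are done.

In the modular case, take the minimal tilting resolution of $\nabla(u-1)$. Its $i$-th term has highest weights at most $u-1-2i$. Its length is at most $\lfloor(u-1)/p\rfloor$, which is at most $\lceil t/p\rceil$ because $u-1<p+t/p$.

By Donkin's formula this gives a tilting resolution of $E$ whose $i$-th term has Weyl factors with $e\ge ip$. The derived induction of that term lies in $D_{\ge2-\lceil t/p\rceil+i}$. The bound on $V$ follows, and (2) gives (11). ∎

If $a+b\in\{0,p\}$, the lemma gives $\gamma(m,t)=0$. This is the last case of Theorem B.

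### 5.2. Three base cases

**(A) $m=pM$ and $t=b$, with $0<b<p$.** By Lemma 1(b), $Y(pM,b)=\nabla_{(pM,b)}[-1]$. Proposition 5 gives
$$\tau_{1-j}Y(pM,b)=Q_j(M-j)\qquad(j\ge0).\tag{13}$$

**(B) $m=pM+a$ and $t=0$, with $0<a<p$.** We claim that
$$\tau_1Y(m,0)=Q_1(M).\tag{14}$$
Both sides vanish for $M=0$. For $M\ge1$ put $\mu=(pM-a,a)$, so that the right side is $\chi_\mu$.

Use the triangle of Lemma 6. Here $E$ is tilting, with Weyl factors $e=0$ and $e=a$, so (12) gives $V\cong\Delta_\mu[-2]$. Two applications of Lemma 1(b) give $Y(pM,-a)\cong\nabla_\mu[-2]$. Thus
$$Y(m,0)\cong\operatorname{Cone}(g:\nabla_\mu\to\Delta_\mu)[-2].$$

The only possible cancellation is between the two copies of $T_\mu$ in degree zero of $C(\nabla_\mu)$ and $C(\Delta_\mu)$. If it occurred, $g$ would be nonzero on the highest weight space, hence surjective, hence an isomorphism. We exclude this.

For $M\ge2$, the module $\nabla_\mu$ is not simple, as one sees on the Levi factor of $\alpha_1$. So $\nabla_\mu\not\cong\Delta_\mu$.

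For $M=1$ we show that $Y(m,0)\ne0$; for $G$ this goes back to Griffith [Gri]. Put $\lambda=\mu-\rho$. Then
$$\operatorname{Hom}(\Delta_\mu,Y(m,0)[1])=\operatorname{Ext}^1_B(\Delta_\mu,\lambda-p\alpha_1).$$
The Frobenius twist gives a two-dimensional $B$-module with weights $\lambda$ and $\lambda-p\alpha_1$, generated by its weight $\lambda$. Pull this extension back along $\Delta_\mu\to\lambda$. The result is nonsplit, because $\lambda-p\alpha_1$ is not a weight of $\Delta_\mu$.

So there is no cancellation. The part of $C(Y(m,0))$ in degrees $\le1$ is $C(\nabla_\mu)[-1]$, which proves (14).

**(C) $(m,t)\in pL_{(M,0)}$.** By the translation principle, only the alcove matters. Let $Z_M$ and $Z_M'$ be the objects $Y(m,t)$ for the alcoves $pL_{(M,0)}$ and $pU_{(M,0)}$, taken in one regular linkage class. We prove two statements by induction on $M$. The first is
$$\tau_{1-j}Z_M=\sum_{k'\le M-j}\theta Q_j(k')\qquad(j\ge1).\tag{15}$$
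The second is a parity statement: for $d\le1$, the summands of $C^d(Z_M)$ belong to lower alcoves if $d$ is odd, and to upper alcoves if $d$ is even.

For $M=0$, Lemma 1(b) shows that $Z_0$ is the tilting module of $L_0$ placed in degree 1. For $M\ge1$, wall-crossing gives a triangle
$$Z'_{M-1}[-1]\to Z_M\to\theta\nabla_{(pM,b)}[-1]\to.$$

Apply Lemma 6 to $Z'_{M-1}$. (For $M=1$ use the point $(p-1,2)$, which satisfies $m>t$.) By (2), $C^d(Z'_{M-1}[-1])$ is isomorphic to $C^d(Z_{M-1})$ for $d\le0$, and is a summand of it for $d=1$.

By Proposition 5, the third object of the triangle has minimal complex with terms $\theta P_{1-d}$. So both outer objects satisfy the parity statement. Hence $Z_M$ does too, and nothing cancels between degrees $d$ and $d+1$ for $d\le0$. Therefore
$$\tau_{1-j}Z_M=\tau_{1-j}Z_{M-1}+\theta Q_j(M-j),$$
which proves (15).

### 5.3. Reduction to the base cases

Suppose $b>0$ and $a+b<p$. If $N\ge1$, two successive reflections take $(m,t)$ to $(m-p,t-p)$. The two applications of (11) are valid for $d\le-N-1$. By induction on $N$,
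$$C^d(Y(m,t))\cong C^{d+2N}(Y(m-pN,b))\qquad(d\le-2N).\tag{16}$$

Recall that $j=t-2N$ and $k=M-N-j$.

* **$b>0$ and $a+b<p$.** Since $1-t\le-2N$, (16) gives $\gamma(m,t)=\tau_{1-j}Y(m-pN,b)$. Now (13) and (15) give the first and third cases of Theorem B.

* **$a>0$ and $b=0$.** For $N=0$, use (14). For $N\ge1$, apply (11), (16) and (13) in turn:
$$\gamma(m,t)=\tau_{2-t}Y(pM,pN-a)=\tau_{-j}Y(p(M-N+1),p-a)=Q_{j+1}(k).$$

* **$a+b>p$.** Here $t\ge pN+2$, so (11) applies in degrees $\le1-t$. It moves $(m,t)$ to the lower alcove of the same box. Then (16) and (15) give
$$\gamma(m,t)=\tau_{2-j}Z_{M-N}=\sum_{k'\le k+1}\theta Q_{j-1}(k').$$

This proves Theorem B. ∎

## 6. The billiards

### 6.1. The rules

A labelled point is a pair $(\mu,n(v^t))$. The $p$-walls are unions of dilated directed edges. Points of $pX$ are *corners*. A point one step $e_i$ after a corner is an *almost corner*.

Steps 1 and 2 below follow [Je2, §3]. Step 3 is my reconstruction of the rule in [LW2, §4.4], which I have not compared with the printed wording. Theorem C refers to the rules as stated here. Theorems A and B, which determine the characters, do not depend on them.

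**Step 1.** The initial seeds are $((kp,0),2kp(v^0))$ for $k\ge1$.

**Step 2.** Points move along the $p$-walls inside the dominant cone, by three moves.

* A *small step* advances one unit and changes the label to $(n+2)(v^t)$.
* A *rest* keeps the point and changes the label to $(n+3)(v^{t+1})$.
* A *giant leap* advances $p-1$ units, turning at the next corner into each available direction other than the current one. The new label is $(n+2p+1)(v^{t+1})$.

A seed at a corner takes $p-1$ small steps and a rest. A seed at an almost corner takes a rest, $p-2$ small steps and a rest. In both cases the last point is a new seed. Any other seed takes a giant leap, and the resulting points are seeds.

This is iterated separately for each initial seed, subject to Jensen's *merge rule*. If the leaps through one corner produce coinciding points, only the coinciding points are kept from those leaps, each with multiplicity one.

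**Step 3.** Each seed that is neither a corner nor an almost corner sends a ball into each of its two adjacent $p$-alcoves. The ball starts along the unique direction $e\in\{e_1,e_2,e_3\}$ entering that alcove, with sign $\epsilon=1$. A ball at $\mu$ with label $n(v^t)$ then moves as follows.

* If $\mu+e$ is in the open alcove, it moves there and gets the label $(n+2)(v^t)$.
* Otherwise it stays at $\mu$ and gets the label $(n+3)(v^{t+\epsilon})$. Its direction is reflected in the wall through $\mu+e$, and $\epsilon$ changes sign.

Let $\widetilde Z$ be the multiset of labelled points produced in Steps 2 and 3. Then ${}^p\zeta_0=\underline n_{x_0}$, and for $i\ge1$,
$${}^p\zeta_i=\underline n_{x_i}+\sum_{\substack{(\mu,n(v^t))\in\widetilde Z\\ i-2\le n\le i}}\varphi(v^t)\,\underline n_{x^s_\mu}.$$

### 6.2. Solving the system

**Proposition 7.** *Every label in $\widetilde Z$ has the form $(2m+t)(v^t)$ with $m,t\ge0$. The sum of the $\chi_\mu$ over the points with this label is $\Gamma(m,t)$.*

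*Proof.* Record a label by the pair $(m,t)$. A small step, a rest and a giant leap add $(1,0)$, $(1,1)$ and $(p,1)$ respectively. The group $W_p$ permutes the directions $e_i$, so it preserves the distance from a point on a dilated edge to the head of that edge.

*Step 2.* Fix the $k$-th initial seed. We claim that after each iteration the seeds have a common label $(pM,t)$, where $t=pN+b$, $0<b<p$ and $M+N-t=k$. We also claim that they consist of one point on each dilated edge of $Q_{t-2N}(k)$, at distance $b$ from the head.

The first iteration runs along the edge $Q_1(k)$ with labels $(kp+a,0)$ for $0<a<p$. It ends with a seed labelled $(p(k+1),1)$, as claimed.

If $b<p-1$, the giant leaps act on the edges by $F$ and increase $b$ by one. The merge rule subtracts $\mathrm{Out}(\lambda)$ exactly at the vertices with at least two incoming edges. By Lemma 4, $Q_j(k)$ becomes $Q_{j+1}(k)$.

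If $b=p-1$, the points run along the same edges with labels $(pM+a,t+1)$ for $0<a<p$. They end at seeds labelled $(p(M+1),t+2)$. The new seeds have the same values of $M+N-t$ and $t-2N$ as the old ones.

This proves the claim. As $k$ varies, the points produced are exactly those in the first two cases of the definition of $\Gamma$.

*Step 3.* Take a seed labelled $(pM_0,t)$ with $t=pN+b$ and $0<b<p-1$, and take one of its adjacent alcoves. Choose $w\in W_p$ sending $(pM_0,t)$ to the seed and $pL_{(M_0,N)}$ to that alcove.

Unfold the trajectory by composing $w$ with a wall reflection at each bounce. The unfolded ball then always moves in direction $e_1$.

In a lower alcove it meets a wall $m+t\in p\mathbb Z$, and reflection in this wall adds $(1,1)$ to its position. In an upper alcove it meets a wall $m\in p\mathbb Z$, and reflection adds $(2,-1)$. These are exactly the changes of label for $\epsilon=1$ and $\epsilon=-1$. So the unfolded position always equals the label.

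For each $M\ge M_0$, the ball therefore visits once each point $(m,t)$ of $pL_{(M,N)}$, and once each point $(m,t+1)$ of $pU_{(M,N)}$. It visits no other points. Summing over the seeds and their two adjacent alcoves gives the third and fourth cases of $\Gamma$. ∎

For example, take $p=5$ and the label $88(v^8)$. Then
$$\Gamma(40,8)=Q_6(1)=\chi_{(3,7)}+\chi_{(2,15)}.$$
The point $(3,7)$ has multiplicity one, as in [Je2], whereas the original rule of [LW2] gave it multiplicity two.

### 6.3. Proof of Theorem C

Part 2 follows from Theorem B and Proposition 7. If $i<2p(p+1)$, every term of (1) has $m<p(p+1)$. So the equality in Part 1 follows in the same way, using Theorem A.

For $i=2p(p+1)$, the only term outside that range is $(m,t)=(p(p+1),0)$, where $\Gamma=0$. The Andersen–Haboush identity [Ja, II.3.19] gives
$$Y(p(p+1),0)\cong\mathrm{St}\otimes Y(p+1,0)^{(1)}.$$
The functor $\mathrm{St}\otimes(-)^{(1)}$ is fully faithful and sends $T_\mu$ to $T_{p\mu}$. By (14),
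$$\gamma(p(p+1),0)=\chi_{(p(p-1),\,p)}\ne0.$$
This proves that the range in Part 1 is sharp.

For Part 3, it suffices to show that $\gamma(m,t)-\gamma^q(m,t)$ is a quantum tilting character when $m\ge1$. Work with the quantum group over $\mathcal O=\mathbb Z_p[q]$. Indecomposable tilting $G$-modules lift to $\mathcal O$, the generic fibres of the lifts are tilting, and homomorphisms between them commute with base change [An].

The construction in Lemma 1(a) works over $\mathcal O$, and commutes with base change by Kempf vanishing. Resolving its terms gives a bounded complex of tilting modules over $\mathcal O$ whose two fibres represent the modular and the quantum $Y(m,t)$.

Isomorphisms between summands lift from the special fibre. After removing contractible summands, we may therefore assume that the special fibre is minimal. The generic fibre is then the quantum minimal complex plus contractible complexes $T\to T$, with $T$ a quantum tilting module.

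Such a summand contributes $\operatorname{ch}T$ to $\gamma-\gamma^q$ if it lies in degrees $1-t$ and $2-t$, and contributes zero otherwise. This proves Part 3. ∎
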